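# Algorithmic statistics with arbitrary programs as models, and exact information inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vereshchagin and Vitányi proved that minimum description length (MDL) selects a best-fitting model for every individual string, provided that models are given explicitly. We prove this for arbitrary sampling programs and any number of observations. For two observations we show more: every model can be replaced by one that is determined by the data and is no more complex than the information it carries about them. This gives the algorithmic Ahlswede–Körner lemma for all pairs of strings, and shows that a random oracle does not change their common-information profiles. Both facts were known only for stochastic pairs. Finally, every linear entropy inequality with computable coefficients holds for prefix complexity up to an additive constant.

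## 1. Previous work and results

Kolmogorov wanted a statistics whose conclusions hold for each individual data string, with no probabilistic assumption. We extend his theory from explicit models to arbitrary programs, and we determine how precisely it obeys Shannon's inequalities.

Write $K$ for prefix complexity and $K^\omega$ for complexity relative to an oracle $\omega$. Let $z^*$ be the first shortest program for $z$, and put $I(u:v)=K(u)+K(v)-K(u,v)$. We abbreviate the pair $(x,y)$ to $xy$ inside $I$.

### 1.1 Model selection

The main theorem of [VV04] says that, under any bound on model complexity, a model with the shortest two-part code also has the least randomness deficiency. It was extended to restricted families of sets in [VV10] and to several observations in [Mi16]. All these results need explicit models: listed finite sets or computable probabilities.

We allow any *sampler*, that is, a randomized program $p$ with no input, which need not halt. Let $P_p(u)$ be the probability that it outputs $u$. For data $\bar x=(x_1,\dots,x_m)$ with $x_i\in\{0,1\}^n$, define

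$$L(p)=-\sum_i\log P_p(x_i),\qquad \Lambda(p)=K(p)+L(p),\qquad \delta(p)=L(p)-K(\bar x\mid p).$$

These are the negative log-likelihood, the two-part code length and the randomness deficiency. Let $\lambda(\alpha)$ and $\beta(\alpha)$ be the minima of $\Lambda(p)$ and $\delta(p)$ over samplers with $K(p)\le\alpha$.

**Theorem 1.** There is a constant $c$ such that for all $\bar x$ and $\alpha$, with $N=nm+\alpha+2$,

$$\beta(\alpha)\le\lambda(\alpha)-K(\bar x)+c,\qquad \lambda(\alpha+c\log N)-K(\bar x)\le\beta(\alpha)+c\log N .$$

Every sampler attaining $\lambda(\alpha+c\log N)$ has deficiency at most $\beta(\alpha)+O(\log N)$.

For one observation this setting is degenerate, because the universal sampler fits every string [VS17]. For $m\ge2$ it is not. For example, if $x_1=x_2$ is random, then $\beta(\alpha)\approx n-\alpha$ for $\alpha\le n$.

### 1.2 Compressing a model to the information it carries

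A model may contain much that is irrelevant to the data. For explicit sets, [VV04, VV10] show that the excess can be removed: a model $A$ for $x$ can be replaced by a model of the same size and of complexity $I(A:x)$. For conditions that are only enumerable, the general bound in [Ep19] has an extra term, the information in the model about the halting problem. We prove a bound with no such term for a program that explains two strings.

**Theorem 2.** Let $|x|,|y|,a,b,\gamma\le n$. Assume one of the following.

1. For a uniformly random oracle, $\Pr_\omega[K^\omega(x)\le a,\ K^\omega(y)\le b]\ge2^{-\gamma}$.
2. Some string $z$, of any length, has $K(x\mid z^*)\le a$, $K(y\mid z^*)\le b$ and $I(z:xy)\le\gamma$.

Then there is a string $w$ such that, up to $O(\log n)$,

$$K(w)\le\gamma,\qquad K(x\mid w)\le a,\qquad K(y\mid w)\le b,\qquad K(w\mid x,y)=0 .$$

From this we obtain a description of all the information that a third string can have about a pair.

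**Theorem 3.** Let $|x|,|y|\le n$ and $p,q,s\ge0$. If one of the following holds with error $\Delta\ge\log n$, then the others hold with error $O(\Delta)$.

- (a) Some $z$ has $I(z:x)=p$, $I(z:y)=q$ and $I(z:xy)=s$.
- (b) Some $z$ has these three values and also $K(z\mid x,y)=0$.
- (c) $s-p\le K(y\mid x)$, $s-q\le K(x\mid y)$, and some $w$ has $K(w)\le s$, $K(x\mid w)\le K(x)-p$ and $K(y\mid w)\le K(y)-q$.

The implication (a)⇒(b) is the **algorithmic Ahlswede–Körner lemma**. For every $z$ there is $z'$ with $K(z'\mid x,y)=O(\log n)$ and

$$K(u\mid z')=K(u\mid z^*)+O(\log n)\qquad\text{for }u=x,\ y,\ (x,y).$$

If $K(z)$ is polynomial in $n$, then $z^*$ may be replaced by $z$. For such $z$ this answers Question 10 of Romashchenko, Shen and Zimand [RSZ21].

Following [RSZ21], we associate three sets with a pair $(x,y)$.

- The *Gray–Wyner profile* consists of the triples $(\gamma,a,b)$ for which some $w$ has $K(w)\le\gamma$, $K(x\mid w)\le a$ and $K(y\mid w)\le b$.
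- The *Wyner profile* is the trade-off between $K(w)$ and $I(x:y\mid w)$.
- The *extended profile* consists of the complexity vectors of the triples $(x,y,z)$. We take $K(z)$ to be bounded by a fixed polynomial in $n$.

**Corollary.** Let $|x|,|y|\le n$.

1. The Gray–Wyner profile determines the other two profiles up to $O(\log n)$.
2. With probability at least $1-\varepsilon$, a random oracle changes each of the three profiles by $O(\log(n/\varepsilon))$.

Part 2 answers Question 9 of [RSZ21], and part 1 answers two parts of Question 8.

The best previous results are due to Muchnik and Romashchenko [MR10]. They proved the lemma and the invariance under random oracles for *stochastic* tuples, that is, typical elements of simple sets. For arbitrary strings they treated the special case of extracting the common information.

### 1.3 Exact inequalities

Linear entropy inequalities hold for Kolmogorov complexity with error $O(\log n)$ [HRSV00]. For prefix complexity, error $O(1)$ was known for Shannon-type inequalities. Question 2 of [RSZ21] asks whether it holds for all inequalities, or at least for the known non-Shannon ones.

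**Theorem 4.** For any computable reals $\lambda_1,\dots,\lambda_d$ there is a constant $C$ with the following property. Let a program $\pi$ enumerate a set $D$ and compute on it string-valued functions $f_1,\dots,f_d$ and a real-valued function $g$. Suppose that

$$\sum_i\lambda_iH(f_i(X))\le\mathbb E\,g(X)$$

for every finitely supported random variable $X$ with values in $D$. Then

$$\sum_i\lambda_iK(f_i(x)\mid\pi)\le g(x)+C\qquad\text{for every }x\in D .$$

Take the $f_i$ to be the projections of a tuple and take $g=0$. Then **every linear information inequality with computable coefficients holds for prefix complexity up to $O(1)$**. This includes the Zhang–Yeung inequality [ZY98].

The theorem also applies to goodness of fit. Let $P_i$ be positive computable distributions, and take $g(x)=-\sum_i\lambda_i\log P_i(f_i(x))$. Then any valid inequality $\sum_i\lambda_iD_{\rm KL}(f_i(X)\,\|\,P_i)\ge0$ holds, up to a constant, for the randomness deficiencies of every individual $x$.

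### 1.4 Standard facts

Logarithms are binary, $n\ge2$, and $t^+=\max(t,0)$. We use the following facts [SUV17].

- **(F1)** $K(u,v)=K(u)+K(v\mid u^*)+O(1)$, and $K(v\mid u^*)=K(v\mid u)+O(\log K(u))$.
- **(F2)** If a set of at most $2^s$ elements can be enumerated from $v$ and $\ell$ further bits, then each element $u$ has $K(u\mid v)\le s+O(\ell+\log s)$.
- **(F3)** If a semimeasure $Q$ is lower semicomputable from $v$ and a parameter $r$, then $K(u\mid v)\le-\log Q(u)+K(r)+O(1)$.

Replacing $n$ by $O(n)$ does not affect any statement. At logarithmic precision, a string of complexity $O(n)$ can be replaced by its shortest program.

## 2. Proof of Theorem 1

We need the marking lemma of [VV10]. We include a proof for completeness.

**Lemma 1.** Suppose that at most $T$ subsets of a known set of at most $2^N$ elements arrive one at a time. Given $N,T,t$, an algorithm can mark at most $1+8NT/t$ of them on arrival, so that every element lying in at least $t$ of the sets lies in a marked set.

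*Proof.* If $t<4N$, mark every set. If $t>T$, mark none.

Otherwise, give weight $0$ to each element that lies in a marked set. Give every other element weight $(1+4N/t)^d$, where $d$ counts the sets so far that contain it. Let $W$ be the total weight. Mark a new set if its weight is positive and at least $tW/(4T)$.

An unmarked set multiplies $W$ by at most $1+N/T$. A marked set multiplies it by at most $1-t/(4T)$. Hence always

$$W\le(2e)^N<2^{4N}\le(1+4N/t)^t,$$

so no element of positive weight reaches $d=t$. Just before the $M$-th mark we have $1\le W\le(2e)^Ne^{-(M-1)t/(4T)}$. This gives the bound on $M$. ∎

The lemma does not apply directly to samplers, because we do not know which data a sampler explains when it first appears. We apply it instead to individual increases of the output probabilities.

**Reduction.** Since $K(\bar x)\le K(p)+K(\bar x\mid p)+O(1)$, every sampler satisfies

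$$\delta(p)\le\Lambda(p)-K(\bar x)+O(1).$$

This proves the first inequality of the theorem. It also reduces the last assertion to the second inequality.

Fix $p$ with $k=K(p)\le\alpha$ and $L(p)<\infty$. We need a sampler $p'$ with

$$K(p')\le k+O(\log N),\qquad \Lambda(p')\le K(\bar x)+\delta(p)+O(\log N).$$

Note that $K(\bar x)+\delta(p)\ge L(p)-O(1)$. So if $L(p)>nm$, the uniform sampler works. Otherwise put $\ell=\lceil L(p)\rceil+2$. By (F1), it suffices to replace the bound on $\Lambda(p')$ by

$$\Lambda(p')\le k+\ell-K(p\mid\bar x)+O(\log N).\tag{1}$$

**Events.** Put $\theta=m/(m+1)$, so that $\theta^m>1/4$ and $\theta^{m+1}<1/2$. An *event* is a triple $(q,u,j)$ with

$$K(q)\le k,\qquad u\in\{0,1\}^n,\qquad j\ge1,\qquad P_q(u)>\theta^j .$$

Enumerate the events without repetition. At each moment, let $\hat P_q(u)$ be the largest $\theta^j$ among the events $(q,u,j)$ seen so far, or $0$ if there is none. Eventually $\hat P_q(u)\ge\theta P_q(u)$.

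Say that an event $(q,u,j)$ *completes* a tuple $\bar u$ if its arrival raises $\prod_i\hat P_q(u_i)$ from below $2^{-\ell}$ to at least $2^{-\ell}$. In that case $u$ is one of the $u_i$, and the new value of $\hat P_q(u)$ is $\theta^j\ge2^{-\ell}$. In particular $j\le(m+1)\ell$. The set of tuples completed by an event is computable when the event arrives.

By the choice of $\ell$, some event $(p,u,j)$ completes $\bar x$. Fix this $j$, and consider from now on only events with this last component.

Let the number of such events that complete $\bar x$ lie in $[2^s,2^{s+1})$. There is at most one for each $q$, so $s\le k$. They can be enumerated from $\bar x$ and $O(\log N)$ bits, so (F2) gives

$$K(p\mid\bar x)\le s+O(\log N).\tag{2}$$

**Marking.** Define $d$ by $2^{-d-1}<\theta^j\le2^{-d}$. Each $q$ occurs in fewer than $2^{d+1}$ events, so there are at most $2^{k+d+1}$ events in total.

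Apply Lemma 1 to the sets of completed tuples, with $t=2^s$. It marks $O(N)2^{k+d-s}$ events. One of them, say $(q,x_i,j)$, completes $\bar x$.

Put $b=(d-s)^+$. For each first component separately, split the marked events in order of arrival into groups of $2^b$. The last group may be incomplete. The total number of groups is $O(N)2^{k+d-s-b}$. This is immediate if $b=0$. If $b>0$, then $k+d-s-b=k$, and at most $2^k$ groups are incomplete.

**The new sampler.** With probability $\theta$, let $p'$ run $q$. Otherwise, let it choose one of the $2^b$ positions in the group of $(q,x_i,j)$ uniformly at random, wait until that position is filled, and output the middle component of the event there.

The sampler $p'$ is specified by the ordinal number of the group and $O(\log N)$ bits of parameters. Hence

$$K(p')\le k+d-s-b+O(\log N)\le k+O(\log N).$$

We have $P_{p'}(x_i)\ge2^{-b}/(m+1)$ and $P_{p'}\ge\theta P_q$. Since the event completes $\bar x$,

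$$\prod_{i'\ne i}P_q(x_{i'})\ge2^{-\ell}\theta^{-j}\ge2^{d-\ell}.$$

Therefore $L(p')\le\ell-d+b+O(\log N)$. Adding the two bounds gives $\Lambda(p')\le k+\ell-s+O(\log N)$. Together with (2), this proves (1). ∎

## 3. A list that serves all events at once

Under the first hypothesis of Theorem 2, a random sample of $2^\gamma\mathrm{poly}(n)$ oracles would contain a good one. But any sample that we compute is fixed while the enumeration of programs continues, and the later enumeration may avoid it.

Our remedy is to sample only the side that has already been enumerated, and to make the sample work for every possible future of the other side. The double sampling in the next proof is in the spirit of $\varepsilon$-net arguments [HW87]. Below, $\mu$ denotes Lebesgue measure on $[0,1)$.

**Lemma 2.** Let $|\mathcal X|\le2^{N-2}$ and $\epsilon=2^{-g}$, where $g$ and $N$ are integers with $0\le g\le N-2$. Let $\omega\mapsto X_\omega\subseteq\mathcal X$ be a step function on $[0,1)$ with finitely many rational breakpoints. Put $M=320N^3/\epsilon$.

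One can compute a list $X_1,\dots,X_M$ of values of this function with the following two properties.

- $\sum_i|X_i|\le2M\,\mathbb E|X_\omega|$.
- For every measurable $V\subseteq[0,1)$, the set
$$H(V)=\{u:\mu\{\omega\in V:u\in X_\omega\}\ge\epsilon\}$$
is covered by at most $128N\mu(V)/\epsilon$ members of the list, chosen greedily.

*Proof.* Put $h=10N$, so that $2^h\ge4M$. Say that a set is *rich* for a sequence $S$ if it contains at least $h$ terms of $S$, counted with multiplicity. We require the following property of the list:

> (∗) For every $s\ge1$ and every $S\in\mathcal X^s$, if $\mu\{\omega:X_\omega\text{ is rich for }S\}\ge\epsilon s/(32hN)$, then some $X_i$ is rich for $S$.

Choose the $X_i$ independently from the distribution of $X_\omega$. For a given $S$, the requirement fails with probability at most

$$\exp\bigl(-M\epsilon s/(32hN)\bigr)=e^{-Ns}.$$

So (∗) fails with probability at most $\sum_{s\ge1}2^{(N-2)s}e^{-Ns}\le1/3$. By Markov's inequality, the size bound fails with probability at most $1/2$. Hence a list with both properties exists. Only finitely many values of $s$ matter in (∗), so such a list can be found by exhaustive search.

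Now fix $V$ and a nonempty subset $H\subseteq H(V)$. Then $\mu(V)\ge\epsilon$. We claim that some $X_i$ contains at least a fraction

$$\kappa=\frac{\epsilon}{128\,\mu(V)}$$

of $H$. Given the claim, greedy selection covers $H(V)$ within $N/\kappa$ steps, as required.

Put $f(\omega)=|X_\omega\cap H|/|H|$ and $\eta_0=\epsilon/(2\mu(V))\ge2^{-g-1}$. We have $\int_Vf\ge\epsilon$. Thus the points with $f\ge\eta_0$ contribute at least $\epsilon/2$ to this integral.

Split these points into at most $N$ classes $\eta\le f<2\eta$, where $\eta\in\{1,1/2,\dots,2^{-g-1}\}$. One class contributes at least $\epsilon/(2N)$. For this class,

$$\eta>\eta_0/2,\qquad \mu\{f\ge\eta\}\ge\frac{\epsilon}{4N\eta}.$$

Suppose that every $X_i$ contains less than a fraction $\eta/32$ of $H$. Let $S$ consist of $s=4h/\eta$ independent uniform elements of $H$. Each $X_i$ is rich for $S$ with probability at most

$$\binom sh(\eta/32)^h\le(e/8)^h\le\frac1{4M}.$$

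So, with probability at least $3/4$, no $X_i$ is rich.

If $f(\omega)\ge\eta$, then the number of terms of $S$ in $X_\omega$ is binomial with mean at least $4h$. By Chebyshev's inequality, $X_\omega$ fails to be rich with probability at most $4/(9h)<1/4$. By Markov's inequality, with probability at least $1/2$, the set $X_\omega$ is rich on at least half of $\{f\ge\eta\}$.

Consequently, for some $S$ no $X_i$ is rich, while $X_\omega$ is rich on a set of measure at least

$$\frac{\epsilon}{8N\eta}=\frac{\epsilon s}{32hN}.$$

This contradicts (∗). So some $X_i$ contains at least a fraction $\eta/32>\kappa$ of $H$. ∎

## 4. Proof of Theorem 2

Sections 4.1 and 4.2 prove the first three bounds on $w$. Section 4.3 adds the fourth.

### 4.1 The first hypothesis

Identify oracles with points of $[0,1)$. Let $\mathcal X$ be the set of strings of length at most $n$. For $u,v\in\mathcal X$, put

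$$U_u=\{\omega:K^\omega(u)\le a\},\qquad V_v=\{\omega:K^\omega(v)\le b\}.$$

Each $\omega$ belongs to at most $2^a$ of the sets $U_u$ and to at most $2^b$ of the sets $V_v$. Enumerate all these sets, each as a disjoint union of dyadic intervals, one interval at a time.

**A clock.** When an interval of length $l$ is added to some $U_u$, imagine it being swept at constant speed during $l2^{-a-1}$ units of clock time. An interval added to some $V_v$ takes $l2^{-b-1}$ units. The clock never exceeds $1$.

For an interval $J$ of clock time, let $U_u^J$ and $V_v^J$ be the parts swept during $J$. If $J$ has rational endpoints, these sets are computable once the clock has reached the end of $J$. Moreover,

$$\sum_u\mu(U_u^J)\le2^{a+1}|J|.\tag{3}$$

At some stage, the enumerated part of $U_x\cap V_y$ has measure at least $\frac34\,2^{-\gamma}$. Put $D=\max(a,b)+\gamma+3$, and round the clock reading at that stage down to a multiple $T$ of $2^{-D}$. The rounding loses measure at most $2^{-\gamma-2}$, so

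$$\mu\bigl(U_x^{[0,T)}\cap V_y^{[0,T)}\bigr)\ge2^{-\gamma-1}.$$

As in [GTV01, VV04], we use the binary expansion of $T$. It splits $[0,T)$ into at most $D+1$ dyadic intervals whose lengths strictly decrease from left to right. Two of these intervals, $J_0$ and $J_0'$, possibly equal, satisfy

$$\mu\bigl(U_x^{J_0}\cap V_y^{J_0'}\bigr)\ge2^{-g},\qquad g=\gamma+1+\lceil2\log(D+1)\rceil.\tag{4}$$

After exchanging the roles of $x$ and $y$ if necessary, we may assume that $|J_0|=2^{-j}\ge|J_0'|=2^{-j'}$. Then $J_0$ is the last dyadic interval of length $2^{-j}$ that ends no later than $J_0'$ ends.

**The procedure.** Put $N=\max(n+1,g)+2$ and $M=320N^32^g$. The procedure depends only on $n,a,b,\gamma,j,j'$. It maintains sequences $A_1,\dots,A_M$ and $B_1,\dots,B_M$, which are initially empty.

- **Rule A.** When a dyadic time interval $J$ of length $2^{-j}$ ends, apply Lemma 2 to $X_\omega=\{u:\omega\in U_u^J\}$. The resulting list $X_1,\dots,X_M$ becomes the current list. Append the elements of each $X_i$ to $A_i$.
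- **Rule B.** When a dyadic time interval $J'$ of length $2^{-j'}$ ends and a current list exists, do the following for each $v\in\mathcal X$. Cover $H(V_v^{J'})$ greedily by members of the current list, and append $v$ to $B_i$ for each $X_i$ used.

If both rules apply at the same moment, Rule A goes first. By (3) and Lemma 2, over the whole run,

$$\sum_i|A_i|\le4M2^a,\qquad \sum_i|B_i|\le128N2^g\sum_v\mu(V_v)\le M2^b.\tag{5}$$

**The models.** Cut each $A_i$ into consecutive blocks of $2^a$ entries, and each $B_i$ into consecutive blocks of $2^b$ entries. Whenever an entry is appended to $B_i$, record the triple $(i,k,l)$, where $k$ and $l$ are the numbers of blocks begun so far in $A_i$ and $B_i$.

For fixed $i$, neither $k$ nor $l$ ever decreases. By (5), the number of distinct recorded triples is therefore at most

$$\sum_i\bigl(3+|A_i|2^{-a}+|B_i|2^{-b}\bigr)\le8M .$$

When $J_0'$ ends, the current list is the one computed for $J_0$. By (4), we have $x\in H(V_y^{J_0'})$. So $y$ is appended to some $B_i$ with $x\in X_i$. Let $w=(i,k,l)$ be the triple recorded at that moment.

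By (F2), $K(w)\le\log(8M)+O(\log n)=\gamma+O(\log n)$.

The string $y$ lies in block $l$ of $B_i$, so $K(y\mid w)\le b+O(\log n)$.

Since $|X_i|\le2^a$, the string $x$ is at that moment among the last $2^a$ entries of $A_i$. It therefore lies in block $k$ or $k-1$, and $K(x\mid w)\le a+O(\log n)$.

### 4.2 The second hypothesis

Let $R$ be the set of halting programs $r$ of the universal prefix machine such that $K(x\mid r)\le a$ and $K(y\mid r)\le b$. It contains $z^*$. Put $\sigma=\sum_{r\in R}2^{-|r|}$, and define the integer $g\ge0$ by $2^{-g-1}<\sigma\le2^{-g}$.

The function $r\mapsto2^{g-|r|}$ on $R$ is a semimeasure. It is lower semicomputable from $x,y,a,b,g$. By (F3),

$$K(z\mid x,y)\le K(z)-g+O(\log(n+g)).$$

By (F1), $I(z:xy)\ge g-O(\log(n+g))$. Hence $g\le\gamma+O(\log n)$.

The oracles that begin with an element of $R$ have measure $\sigma$. A machine can read that element off the oracle, so these oracles satisfy $K^\omega(x)\le a+O(1)$ and $K^\omega(y)\le b+O(1)$. Now apply Section 4.1.

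### 4.3 Making the model depend only on the data

Choose $w_0$ to minimize

$$F(w)=K(w)+(K(x\mid w)-a)^++(K(y\mid w)-b)^+ .$$

We have shown that $F(w_0)\le\gamma+O(\log n)$.

Put $a'=K(x\mid w_0)$ and $b'=K(y\mid w_0)$. Apply Section 4.2 to $z=w_0$, with bounds $a'+O(1)$ and $b'+O(1)$. It gives a string $w_1$ with

$$F(w_1)\le F(w_0)-K(w_0)+I(w_0:xy)+O(\log n).$$

By minimality, $K(w_0)\le I(w_0:xy)+O(\log n)$. Thus $K(w_0\mid x,y)=O(\log n)$.

Take the first shortest programs for $x$ and for $y$ given $w_0$. They can be computed from $x,y,w_0,a',b'$. Let $w$ consist of $w_0$, the first $(a'-a)^+$ bits of the program for $x$, and the first $(b'-b)^+$ bits of the program for $y$. This $w$ satisfies all four bounds. ∎

## 5. Proof of Theorem 3 and the Corollary

We use Muchnik's hashing technique [Mu02] in the following form.

**Lemma 3.** Let $|u|,t\le n$, and let $v_1,v_2,v_3$ be any strings. There is $h\in\{0,1\}^t$ with $K(h\mid u)=O(\log n)$ and

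$$K(h\mid v_i)=\min\bigl(t,K(u\mid v_i)\bigr)+O(\log n),\qquad i=1,2,3 .$$

We call $h$ a *hash of $u$ of length $t$* for the conditions $v_i$.

*Proof.* Put $D=2n+4$, and consider a table $E:\{0,1\}^{\le n}\times[D]\to\{0,1\}^t$. Call a string $u'$ *bad* for a set $T\subseteq\{0,1\}^t$ if $E(u',d)\in T$ for at least $D/3$ values of $d$.

Suppose $1\le|T|\le2^{t-6}$. In a random table, each string is bad for $T$ with probability at most $2^D2^{-6D/3}=2^{-D}$, independently of the other strings. The probability that some such $T$ has at least $|T|$ bad strings is therefore at most

$$\sum_{k\ge1}2^{(t+n+1-D)k}<1 .$$

Fix the first table for which no such $T$ exists.

Put $\ell_i=\min(t,K(u\mid v_i))-c\lceil\log n\rceil$ for a large constant $c$. Let $T_i$ be the set of $h\in\{0,1\}^t$ with $K(h\mid v_i)\le\ell_i$. At most $2^{\ell_i}$ strings are bad for $T_i$, and they can be enumerated from $v_i$ and $O(\log n)$ bits. By (F2), $u$ is not among them.

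So some value $h=E(u,d)$ avoids all three sets $T_i$. This gives the lower bounds. The upper bounds are immediate. ∎

*Proof of Theorem 3.* We suppress error terms, and round any slightly negative hash length up to $0$. There is only a constant number of steps, so the total error is $O(\Delta)$.

The implication (b)⇒(a) is trivial.

Assume (a). Then

$$s-p=K(x,y)-K(x)+K(x,z)-K(x,y,z)\le K(y\mid x),$$

and likewise $s-q\le K(x\mid y)$. Theorem 2 supplies $w$, so (c) holds.

Assume (c). By Theorem 2, we may take $K(w\mid x,y)=0$. For a string $v$ with $K(v\mid x,y)=0$, call $(I(v:x),I(v:y),K(v))$ its *type*. If $v$ has type $(p',q',s')$, then (F1) gives

$$K(x\mid y,v)=K(x\mid y)-(s'-q'),\qquad K(y\mid x,v)=K(y\mid x)-(s'-p').\tag{6}$$

The type $(p_1,q_1,s_1)$ of $w$ satisfies $p_1\ge p$, $q_1\ge q$ and $s_1\le s$. By symmetry, assume that $t:=q_1-q\ge p_1-p$. We adjust the type in three steps.

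1. Let $w_2$ be a hash of $w$ of length $s_2=s_1-t$, for the empty condition and the conditions $x$ and $y$. Its type is $(p_2,q,s_2)$, where $p_2=(p_1-t)^+\le p$.

2. Put $t_2=p-p_2$ and $s_3=s_2+t_2$. Then $s_3\le s_1-(p_1-p)\le s$. By (c) and (6), $t_2\le K(x\mid y,w_2)$. Let $h$ be a hash of $x$ of length $t_2$ for the condition $(y,w_2)$. It is simple given $x$ and incompressible given $(y,w_2)$. So $w_3=(w_2,h)$ has type $(p,q,s_3)$.

3. By (c) and (6), $s-s_3$ is at most both $K(x\mid y,w_3)$ and $K(y\mid x,w_3)$. Let $h'$ be a hash of $(x,y)$ of length $s-s_3$ for the conditions $(x,w_3)$ and $(y,w_3)$. It is incompressible given either condition. So $z=(w_3,h')$ has type $(p,q,s)$.

This proves (b). ∎

*Proof of the Corollary.* (1) The values $K(x)$, $K(y)$ and $K(x,y)$ can be read off the Gray–Wyner profile. By (c), that profile also determines which triples $(p,q,s)$ occur.

The only remaining coordinate of the complexity vector of $(x,y,z)$ is $K(z\mid x,y)$. It can be given any value by appending independent random bits to the string in (b). So the extended profile is determined, and it in turn determines the Wyner profile.

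(2) An oracle never increases complexities by more than $O(1)$, which gives one inclusion between the Gray–Wyner profiles. For the other, it suffices to consider $O(n^3)$ triples $(\gamma,a,b)$.

For each triple, let $E$ be the set of oracles $\omega$ relative to which it belongs to the profile. Discard all sets $E$ of measure less than $\varepsilon/(cn^3)$. For a suitable constant $c$, their union has measure at most $\varepsilon$.

Consider any remaining triple. Split a random oracle into its even bits $\omega$ and its odd bits $\omega'$. With probability at least $2^{-\gamma}\mu(E)$, we have $\omega\in E$ and $\omega'$ begins with a shortest $\omega$-program for a witness $w$. In that case $x$ and $y$ have complexities at most $a+O(1)$ and $b+O(1)$ relative to the whole oracle.

By Theorem 2, the triple lies within $O(\log(n/\varepsilon))$ of the unrelativized profile.

Finally, the proof of part 1 relativizes with constants independent of the oracle. So the other two profiles are also preserved. ∎

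## 6. Proof of Theorem 4

We show that one string that violates the inequality by a large amount forces the existence of a distribution that violates it. The construction is a greedy fractional matching, as in the vertex-cover algorithm of [BE81].

All complexities in this section are conditional on $\pi$. All constants depend only on $\lambda_1,\dots,\lambda_d$.

Let $c$ be a large integer, and suppose that some $x_0\in D$ satisfies

$$\sum_i\lambda_iK(f_i(x_0))>g(x_0)+c^2 .$$

Given $\pi$ and $c$, enumerate without repetition all tuples $(x,k_1,\dots,k_d)$, with $x\in D$ and integers $k_i$, such that

$$k_i\ge K(f_i(x))\ \text{ for all }i,\qquad \sum_i\lambda_ik_i>g(x)+c^2.\tag{7}$$

When a tuple appears, give it the largest weight allowed by the following caps.

- The total weight is at most $1$.
- For all $i,u,k$, the total weight of the tuples with $f_i(x)=u$ and $k_i=k$ is at most $2^{c-k}$.

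These weights are computable rational numbers.

**The total weight reaches 1.** The tuple consisting of $x_0$ and its true complexities eventually appears. After it is processed, one of its caps is attained.

Suppose that this cap is of the second kind, for the index $i$, and put $u=f_i(x_0)$. Let $Q(u')$ be the total weight ever given to tuples with $f_i(x)=u'$. Then $Q$ is a semimeasure, it is lower semicomputable from $\pi,c,i$, and $Q(u)\ge2^{c-K(u)}$. By (F3),

$$K(u)\le K(u)-c+O(\log c).$$

This is false for large $c$.

So the total weight reaches $1$ at a finite stage. The weights then define a finitely supported random tuple $(X,k_1,\dots,k_d)$ that always satisfies (7).

**Its entropies are close to the numbers $\mathbb Ek_i$.** Put $Y=f_i(X)$. Kraft's inequality gives

$$H(Y)\le\mathbb EK(Y)\le\mathbb Ek_i .$$

Summing the caps over $k\ge K(u)$ gives $\Pr[Y=u]\le2^{c+1-K(u)}$. Hence

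$$H(Y)\ge\mathbb EK(Y)-c-1 .$$

Summing the caps over $u$ gives, for every $s\ge0$,

$$\Pr[k_i-K(Y)=s]\le\sum_u2^{c-K(u)-s}\le2^{c-s}.$$

Hence $\mathbb E[k_i-K(Y)]\le c+\sum_{s>c}(s-c)2^{c-s}=c+2$. Combining these bounds,

$$|H(f_i(X))-\mathbb Ek_i|\le2c+3 .$$

**Conclusion.** Averaging (7), we obtain

$$\sum_i\lambda_iH(f_i(X))>\mathbb E\,g(X)+c^2-(2c+3)\sum_i|\lambda_i| .$$

For large $c$ this contradicts the hypothesis. So no such $x_0$ exists, and we may take $C=c^2$. ∎

## 7. What remains open

Theorems 1 and 4 hold for any number of strings, but Theorems 2 and 3 are proved only for pairs. With three strings, two sides may be enumerated after the list of Lemma 2 has been chosen, and the argument does not handle this.

We also leave open the Ahlswede–Körner lemma with the condition $z$ in place of $z^*$ when $K(z)$ is superpolynomial in $n$, and Theorem 4 for noncomputable coefficients.
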